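\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{D}{Definition}
\newtheorem{T}{Proposition}
\newenvironment{pf}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\bigskip}

\def\cA{{\cal A}} \def\cB{{\cal B}} \def\cD{{\cal D}} \def\cF{{\cal F}}
\def\cH{{\cal H}} \def\cM{{\cal M}} \def\cN{{\cal N}} \def\cP{{\cal P}}
\def\cS{{\cal S}} \def\cU{{\cal U}} \def\cX{{\cal X}}
\def\fA{{\mathfrak A}} \def\fB{{\mathfrak B}}
\def\Aloc{{\cal A}_{\rm loc}}
\def\la{\langle} \def\ra{\rangle} \def\eps{\varepsilon}
\def\ov{\overline}

\begin{document}

\title{\bf On local common cause completability and the failure of\\
Reichenbach's common cause principle\\ in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofer-Szab\'o, R\'edei and Szab\'o proved that every quantum probability
space has an extension containing Reichenbachian common causes of all its
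correlations. A necessary and sufficient condition is given here for such a
completion to exist when the common cause must also commute with a prescribed
set of observables, as localization in spacetime demands. It is then shown that
the condition fails in every algebraic quantum field theory satisfying the
standard axioms in three or more spacetime dimensions. In the vacuum, and in
every vector state of bounded energy, any two spacelike separated double cones
contain correlated events that have no common cause in any bounded part of their
common past, either in the theory or in any extension of it. This answers in the
negative a question raised by R\'edei in 1997. It is shown, further, that a
double cone can accommodate common causes of all correlations between the two
given double cones if and only if it contains one of them.
\end{abstract}

\section{Informal statement of the problem}

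According to Reichenbach's Common Cause Principle \cite{Reichenbach}, two
correlated events neither of which influences the other have a common cause: a
third event that screens off the correlation and makes both events more likely.
Hofer-Szab\'o, R\'edei and Szab\'o \cite{HRS} showed that a missing common cause
can always be supplied by enlarging the probability space. They did this for
finitely many correlations in a classical space and for all correlations in a
quantum space, with arbitrary admissible probabilities for the common causes.
They concluded that a refutation of the Principle would need supplementary
conditions on common causes, and that these would have to be algebraic in
nature.

Later work strengthened the positive conclusion. Classical spaces have
extensions that are {\em common cause closed}, that is, contain common causes of
all their own correlations \cite{GR11,MW}. Common cause closed quantum spaces
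have been characterized \cite{KR}, and completions have been constructed for
classes of orthomodular lattices \cite{GR16,Bur}; see \cite{book} for a survey.
In none of these results does the common cause have a place in spacetime. Yet a
cause of two events ought to lie in the past of both.

Algebraic quantum field theory (AQFT) allows this demand to be made precise,
because it assigns an algebra $\cA(V)$ to each bounded open spacetime region
$V$. R\'edei \cite{Redei97} asked whether every correlation between projections
in spacelike separated regions $V_1,V_2$ has a common cause in some $\cA(V)$ with
$V$ in the {\em intersection} of the backward light cones of $V_1$ and $V_2$.
This is the first of the open questions listed in \cite{HRS}. The best positive
result is due to R\'edei and Summers \cite{RS02,RS05}, who located a common cause
in the {\em union} of the backward light cones. On the negative side, they
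observed that a stronger localization requirement fails for complementary
wedges, where it refers to an empty region \cite{RS05}. Hofer-Szab\'o and
Vecserny\'es \cite{HV12} found counterexamples, for specially chosen states, in
lattice theories with finite dimensional local algebras; such theories do not
satisfy the axioms of \cite{RS02}. To our knowledge R\'edei's question has
remained open.

The problem treated in this paper contains both the completion problem and
R\'edei's question: {\em when does a correlation have a suitably localized common
cause in some extension of the theory?} An event localized in $V$ has to commute
with the observables spacelike to $V$. Proposition \ref{criterion} in Section
\ref{sec:constrained} gives an exact criterion for completability under an
arbitrary commutation constraint, together with a single extension that does
whatever any extension can do. The completability theorems of \cite{HRS} are the
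case of the empty constraint.

The main result is Proposition \ref{main} in Section \ref{sec:rel}. Take any net
satisfying the standard axioms, any two spacelike separated double cones
$V_1,V_2$, and any state with the Reeh--Schlieder property, such as the vacuum.
Then there are correlated events $A$ in $V_1$ and $B$ in $V_2$ for which {\em no
extension} contains a common cause localized in a bounded part of the common
past. No finite or countable partition localized there screens off the
correlation, even approximately. As in \cite{HRS,Redei97,RS02}, common causes are
required to commute with $A$ and $B$. The new fact behind the result is
Proposition \ref{rigid} in Section \ref{sec:two}: for a generic event $A$ in
$V_1$, an observable in a bounded part of the past of $V_2$ that commutes with
$A$ must commute with every observable well inside $V_1$. Propositions
\ref{sharp} and \ref{unbounded} show that the restrictions on the region in the
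main result cannot be dropped. Section \ref{sec:principle} discusses the
consequences for the Principle, and Section \ref{sec:open} lists some open
questions.

\section{Reichenbach's notion of common cause and its localization}

Let $\fA$ be a unital $C^*$-algebra with a state $\phi$, and let
$(\pi,\cH_\phi,\Phi)$ be the GNS triple of $\phi$. Events are projections, and
$P^\bot=1-P$. For commuting events we put $\phi(P|Q)=\phi(PQ)/\phi(Q)$. Commuting
events $A,B$ are {\em correlated} if $\phi(AB)>\phi(A)\phi(B)$.

\begin{D}\label{ext}
An {\em extension} of $(\fA,\phi)$ is a triple $(\fB,\psi,h)$, where $\fB$ is a
unital $C^*$-algebra, $\psi$ is a state on $\fB$, and $h\colon\fA\to\fB$ is an
injective unital $*$-homomorphism with $\psi\circ h=\phi$.
\end{D}

We omit $h$ inside probabilities. A {\em partition} is a finite or countable
family of mutually orthogonal events $C_k\in\fB$ with $\psi(C_k)>0$ and
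$\sum_k\psi(C_k)=1$.

\begin{D}
A partition $\{C_k\}$ {\em screens off} the correlation between $A$ and $B$ if
every $C_k$ commutes with $h(A)$ and $h(B)$ and
\begin{equation}\label{screen}
\psi(AB|C_k)=\psi(A|C_k)\,\psi(B|C_k).
\end{equation}
An event $C$ is a {\em common cause} of the correlation if $\{C,C^\bot\}$ is a
partition that screens it off and
\[
\psi(A|C)>\psi(A|C^\bot),\qquad \psi(B|C)>\psi(B|C^\bot).
\]
\end{D}

The following terminology is that of \cite{HRS}. A common cause is {\em proper}
if it differs from both $A$ and $B$ by an event of positive probability. Its {\em
type} is
\[
\tau=(c,a_1,b_1,a_0,b_0)=
\bigl(\psi(C),\psi(A|C),\psi(B|C),\psi(A|C^\bot),\psi(B|C^\bot)\bigr).
\]
A quintuple $\tau\in[0,1]^5$ is {\em admissible} if $0<c<1$, $a_1>a_0$,
$b_1>b_0$ and
\begin{gather*}
\phi(A)=ca_1+(1-c)a_0,\qquad \phi(B)=cb_1+(1-c)b_0,\\
\phi(AB)=ca_1b_1+(1-c)a_0b_0 .
\end{gather*}
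For admissible $\tau$ put
\begin{align*}
(Q_1,Q_2,Q_3,Q_4)&=(AB,\ AB^\bot,\ A^\bot B,\ A^\bot B^\bot),\\
(m_1,m_2,m_3,m_4)&=c\,\bigl(a_1b_1,\ a_1(1-b_1),\ (1-a_1)b_1,\
(1-a_1)(1-b_1)\bigr).
\end{align*}
The three equations above say that $\phi(Q_j)-m_j$ is obtained from $m_j$ by
replacing $c,a_1,b_1$ with $1-c,a_0,b_0$. Hence $0\le m_j\le\phi(Q_j)$, and an
event $C$ commuting with $h(A)$ and $h(B)$ is a common cause of type $\tau$ if
and only if
\begin{equation}\label{type}
\psi(Q_jC)=m_j\qquad (j=1,\dots,4).
\end{equation}

We turn to localization. Spacetime is Minkowski space ${\mathbb R}^{1+s}$ with
$s\ge2$. A {\em region} is a nonempty bounded open set. For a region $V$, the
open set $V'$ consists of the points spacelike to all points of $\ov V$. The open
forward and backward light cones with apex $p$ are $I^\pm(p)$. A {\em double
cone} is a region $I^+(q)\cap I^-(p)$. If $V$ is a double cone and $0<\rho<1$,
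then $\rho V$ is its image under the dilation by $\rho$ about its centre. The
{\em common past} of double cones $V_1,V_2$ with upper tips $p_1,p_2$ is
$I^-(p_1)\cap I^-(p_2)$.

A {\em net} assigns to each region $V$ a von Neumann algebra $\cA(V)$ on a
separable Hilbert space $\cH$ with $\dim\cH>1$, subject to the following axioms.
\begin{itemize}
\item[(i)] If $V\subseteq W$ then $\cA(V)\subseteq\cA(W)$. Algebras of spacelike
separated regions commute.
\item[(ii)] There is a strongly continuous unitary representation $U$ of the
translations, with spectrum in the closed forward light cone, such that
$\alpha_y=U(y)\cdot U(y)^*$ maps $\cA(V)$ onto $\cA(V+y)$.
\item[(iii)] There is a $U$-invariant unit vector $\Omega$, unique up to a phase.
\item[(iv)] For every region $V$ the algebras $\cA(V+y)$,
$y\in{\mathbb R}^{1+s}$, together generate $\cB(\cH)$.
\end{itemize}
The nets of \cite{RS02,RS05} satisfy these axioms. We do not need Lorentz
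covariance, the type III property or local primitive causality, which are also
assumed there. For a net, $\fA$ denotes the $C^*$-algebra generated by all the
$\cA(V)$. For an open set $S$, bounded or not, $\Aloc(S)$ denotes the union of
the $\cA(Z)$ over all regions $Z$ with $\ov Z\subset S$.

\begin{D}\label{loc}
Let $(\fB,\psi,h)$ be an extension of $(\fA,\phi)$. An event in $\fB$ is {\em
localized in} the region $V$ if it commutes with $h(\Aloc(V'))$. A partition is
localized in $V$ if all its members are.
\end{D}

This is a minimal requirement. It is met by the events of $\cA(V)$. It is also
met by the events assigned to $V$ in any larger theory, with whatever additional
fields or hidden variables, as long as spacelike separated observables commute in
that theory.

We shall use four known consequences of (i)--(iv).
\begin{itemize}
\item[(F1)] (Reeh--Schlieder theorem; see \cite[Prop.~1]{RS02}.) The vector
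$\Omega$, and every nonzero vector of bounded energy, is cyclic and separating
for every $\cA(V)$. In particular $\cA(V)\ne{\mathbb C}1$.
\item[(F2)] (Borchers \cite{Borchers}.) If $O,O_1$ are double cones with $\ov
O\subset O_1$, then every nonzero projection in $\cA(O)$ equals $ww^*$ for some
$w\in\cA(O_1)$ with $w^*w=1$.
\item[(F3)] (Landau \cite{Landau}; see \cite[Thm.~3.1.1]{Kuckert}.) Let $O,D$ be
double cones with disjoint closures. An element of $\cA(O)$ that commutes with
$\cA(Z)$ for all regions $Z$ spacelike to $D$ is a multiple of $1$.
\item[(F4)] If $X\in\cA(V)$, then $\alpha_y(X)\to\la\Omega,X\Omega\ra1$ weakly as
$y\to\infty$ along a spacelike ray. (Every weak limit point commutes with all
local algebras, so it is a scalar by (iv), and $\Omega$ determines its value.)
\end{itemize}

Applying (F2) to a nontrivial projection and its complement, we find in every
$\cA(V)$ isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. Then $v_k=s_2^ks_1$
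($k\ge1$) is a sequence of isometries in $\cA(V)$ with mutually orthogonal
ranges. Fact (F2) also gives the {\em Schlieder property}: if $P,Q$ are nonzero
projections in the algebras of two double cones with spacelike separated
closures, then $PQ=wQw^*\ne0$.

\begin{D}
A state $\phi$ on $\fA$ is a {\em Reeh--Schlieder state} if, for every region
$V$, it is normal on $\cA(V)$ and $\Phi$ is cyclic for $\pi(\cA(V))$.
\end{D}

By (F1), the vacuum and all vector states of bounded energy are of this kind. For
a Reeh--Schlieder state, $\pi$ is normal on each $\cA(V)$, hence strongly
continuous on its unit ball, and $\cH_\phi$ is separable. Moreover $\phi(P)>0$
for every nonzero local projection $P$, because $\pi(P)\neq0$ by (F2) and $\Phi$
is separating for the local algebras. We write $X\Phi$ for $\pi(X)\Phi$.

\section{Common cause completability -- the constrained
case\label{sec:constrained}}

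In this section $\fA$ is any unital $C^*$-algebra and $\phi$ is any state. Define
an extension by
\begin{gather*}
\fB_0=\fA\oplus\ell^\infty({\mathbb N},\cB(\cH_\phi)),\qquad
h_0(X)=(X,\pi(X),\pi(X),\dots),\\
\psi_0(X_0,X_1,X_2,\dots)=\sum_{n\ge1}2^{-n}\la\Phi,X_n\Phi\ra .
\end{gather*}
The use of weighted copies of the original space goes back to \cite{HRS}. The
proof below combines it with the standard correspondence between decompositions
of a state and positive operators in a commutant.

\begin{T}\label{criterion}
Let $A,B\in\fA$ be correlated, let $\tau$ be admissible, and let $\cX$ be any
subset of $\fA$. The following are equivalent.
\begin{itemize}
\item[(a)] Some extension $(\fB,\psi,h)$ contains a common cause of type $\tau$
that commutes with $h(\cX)$.
\item[(b)] There is an operator $0\le T\le1$ on $\cH_\phi$ that commutes with
$\pi(A)$, $\pi(B)$ and $\pi(\cX)$ and satisfies $\la Q_j\Phi,T\Phi\ra=m_j$ for
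$j=1,\dots,4$.
\item[(c)] The extension $(\fB_0,\psi_0,h_0)$ contains a common cause of type
$\tau$ that commutes with $h_0(\cX)$.
\end{itemize}
\end{T}

\begin{pf}
(a)$\Rightarrow$(b). Let $(\pi_\psi,\cH_\psi,\Psi)$ be the GNS triple of $\psi$.
Since $\psi\circ h=\phi$, the formula $JX\Phi=\pi_\psi(h(X))\Psi$ defines an
isometry $J\colon\cH_\phi\to\cH_\psi$. It satisfies $J\pi(X)=\pi_\psi(h(X))J$,
and so also $\pi(X)J^*=J^*\pi_\psi(h(X))$, for all $X\in\fA$. The map
$\Gamma(Y)=J^*\pi_\psi(Y)J$ from $\fB$ to $\cB(\cH_\phi)$ is therefore positive,
unital and contractive, and
\begin{equation}\label{Gamma}
[\Gamma(Y),\pi(X)]=\Gamma([Y,h(X)]),\qquad
\la\Phi,\pi(X)\Gamma(Y)\Phi\ra=\psi(h(X)Y).
\end{equation}
If $C$ is as in (a), then $T=\Gamma(C)$ satisfies (b) by (\ref{type}) and
(\ref{Gamma}).

(b)$\Rightarrow$(c). Write $t=\sum_{n\ge1}2^{-n}d_n(t)$ for $t\in[0,1]$, with
Borel functions $d_n$ taking the values $0$ and $1$. The projections $P_n=d_n(T)$
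commute with every operator that commutes with $T$, and $T=\sum_n2^{-n}P_n$. Thus
$C=(0,P_1,P_2,\dots)$ commutes with $h_0(A)$, $h_0(B)$ and $h_0(\cX)$, and
$\psi_0(Q_jC)=\la Q_j\Phi,T\Phi\ra=m_j$.

The implication (c)$\Rightarrow$(a) is trivial.
\end{pf}

If $\cX$ commutes with $A$ and $B$, and in particular if it is empty, then (b)
holds for every admissible $\tau$: take $T=\sum_jm_j\phi(Q_j)^{-1}\pi(Q_j)$,
omitting the terms with $\phi(Q_j)=0$. When $\fA$ is a von Neumann algebra and
$\phi$ is normal, $h_0$ and $\psi_0$ are normal, and we recover the quantum
completability theorem of \cite{HRS}. When $\fA$ is commutative, the events $C$
obtained from these $T$ commute with each other and with $h_0(\fA)$, and we
recover the classical one.

For a net and $\cX=\Aloc(V')$, Proposition \ref{criterion} decides whether a
common cause localized in $V$ can be added. It reduces that problem to the study
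of the operators commuting with $A$, $B$ and $\Aloc(V')$.

\section{Two properties of local events\label{sec:two}}

From now on a net and a Reeh--Schlieder state $\phi$ are fixed. For a double cone
$V_1$ let $\cM(V_1)\subseteq\cA(V_1)$ be the von Neumann algebra generated by the
$\cA(\rho V_1)$ with $\rho<1$. Let $\cP(V_1)$ be the set of its projections, with
the strong operator topology. Since $\cH$ is separable, $\cP(V_1)$ is separable
and completely metrizable. A subset is {\em residual} if it contains a countable
intersection of dense open sets. By Baire's theorem residual sets are dense.

\begin{D}\label{probe}
An open set $S$ {\em probes} the double cone $V_1$ if for every $\rho\in(0,1)$
there are regions $O,Z$ with
\[
\ov O\subset V_1\cap(\rho V_1)',\qquad \ov Z\subset S\cap(\rho V_1)'
\]
such that $\cA(O)$ and $\cA(Z)$ do not commute.
\end{D}

Informally, operations in $S$ can disturb the rim of $V_1$ while leaving almost
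all of $V_1$ untouched. The set $S$ may be far away from $V_1$, and no lower
bound on the size of the disturbance is assumed.

\begin{T}\label{rigid}
Suppose that $S$ probes $V_1$. Then for all $A$ in a residual subset of
$\cP(V_1)$ the following holds: every $T\in\cB(\cH_\phi)$ that commutes with
$\pi(A)$ and with $\pi(\Aloc(S))$ commutes with $\pi(\cM(V_1))$.
\end{T}

\begin{pf}
For a von Neumann algebra $\cN$ and a projection $P$ on $\cH$, let $[\cN P]$ be
the projection onto the closed linear span of $\cN P\cH$. It is the join of the
projections $uPu^*$ with $u\in\cN$ unitary. So it is monotone in $P$ and belongs
to $(\cN\cup\{P\})''$.

In Step 1 we construct arbitrarily small projections $e$ near the rim of $V_1$
with $[\cA(Z)e]=1$ for a region $Z$ in $S$. In Step 2 we use two such projections
to store a given event in a small perturbation of another event, in such a way
that it can be recovered with the help of $\Aloc(S)$. Step 3 is a category
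argument.

\paragraph*{Step 1}
{\em For every $\rho\in(0,1)$ there are $\sigma\in(\rho,1)$, a region $Z$ with
$\ov Z\subset S\cap(\rho V_1)'$, and projections $e_n\in\cA(\sigma V_1)$
commuting with $\cA(\rho V_1)$, such that $e_n\to0$ strongly and $[\cA(Z)e_n]=1$
for every $n$.}

Choose $\rho_1\in(\rho,1)$, a double cone $O_1\subset\rho_1V_1$ spacelike to
$\rho V_1$, and isometries $v_k\in\cA(O_1)$ with mutually orthogonal ranges.
Definition \ref{probe}, applied with $\rho_1$, gives regions $O_0,Z_0$ and
operators $x\in\cA(O_0)$, $r\in\cA(Z_0)$ with $\|x\|\le1$ and
\[
Y=[r,x]\ne0 .
\]
Let $N$ be an open ball about the origin, so small that $O=O_0+N$ and $Z=Z_0+N$
still satisfy $\ov O\subset V_1\cap(\rho_1V_1)'$ and $\ov Z\subset
S\cap(\rho_1V_1)'$. Choose $\sigma\in(\rho_1,1)$ with $O\subset\sigma V_1$, and a
sequence $(y_k)_{k\ge1}$ in $N$ every tail of which is dense in $N$. Put
\[
w_k=v_k+2^{-k}\alpha_{y_k}(x),
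\]
and let $e_n$ be the projection onto the closed span of the ranges of the $w_k$
with $k\ge n$. Then $e_n\in(\cA(O_1)\cup\cA(O))''$. Hence $e_n$ lies in
$\cA(\sigma V_1)$ and commutes with $\cA(\rho V_1)$.

To see that $e_n\to0$, put $q_n=\sum_{k\ge n}v_kv_k^*$ and $\theta_n=(\sum_{k\ge
n}4^{-k})^{1/2}<1$. Consider a finite sum $\eta=\sum_{k\ge n}w_k\zeta_k$ with
$\zeta_k\in\cH$, and let $\eta_0=\sum_{k\ge n}v_k\zeta_k$. We have
$\|\eta_0\|^2=\sum_k\|\zeta_k\|^2$, so the Cauchy--Schwarz inequality gives
$\|\eta-\eta_0\|\le\theta_n\|\eta_0\|$. It follows that
$\|\eta\|\ge(1-\theta_n)\|\eta_0\|$ and, since $\eta_0\in q_n\cH$, that
$|\la\xi,\eta\ra|\le(\|q_n\xi\|+\theta_n\|\xi\|)\|\eta_0\|$ for all $\xi\in\cH$.
The vectors $\eta$ are dense in $e_n\cH$, and therefore
\[
\|e_n\xi\|\le\frac{\|q_n\xi\|+\theta_n\|\xi\|}{1-\theta_n}\longrightarrow0 .
\]

Now fix $n$ and let $\xi$ be orthogonal to $\cA(Z)e_n\cH$. The operator
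$r_k=\alpha_{y_k}(r)$ lies in $\cA(Z)$ and so commutes with $v_k$. Thus
\[
r_kw_k\zeta-w_kr_k\zeta=2^{-k}\alpha_{y_k}(Y)\zeta\qquad(\zeta\in\cH).
\]
For $k\ge n$ both vectors on the left belong to $\cA(Z)e_n\cH$. So $\xi$ is
orthogonal to $\alpha_{y_k}(Y)\cH=U(y_k)Y\cH$ for all $k\ge n$. By continuity,
for each $\zeta$ the function $y\mapsto\la\xi,U(y)Y\zeta\ra$ vanishes on $N$. By
the spectrum condition it is the boundary value of a function analytic in the
forward tube, so it vanishes everywhere. Hence $\alpha_y(Y)^*\xi=0$, and
$\la\xi,\alpha_y(YY^*)\xi\ra=0$, for all $y$. By (F4),
$\|Y^*\Omega\|^2\|\xi\|^2=0$. Since $Y^*$ is a nonzero local operator,
$Y^*\Omega\ne0$ by (F1). Thus $\xi=0$, which proves $[\cA(Z)e_n]=1$.

\paragraph*{Step 2}
{\em Let $A_0,P\in\cA(\rho V_1)$ be projections, with $\rho<1$. Then there is a
sequence $A_n\to A_0$ in $\cP(V_1)$ such that, for every $n$,}
\begin{equation}\label{recover}
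\pi(P)\in\bigl(\pi(\Aloc(S))\cup\{\pi(A_n)\}\bigr)''.
\end{equation}

Step 1 applied to $\rho$ gives $\sigma$, a region $Z_1$ and projections $e_n$.
Applied to $\sigma$, it gives a region $Z_2$ and projections $f_n$. The
projection $e_n$ and the algebra $\cA(Z_1)$ commute with $A_0$ and $P$. The
projection $f_n$ and the algebra $\cA(Z_2)$ commute with $A_0$, $P$ and $e_n$.
Put
\[
G_n=Pe_n,\qquad A_n=A_0\,e_n^\bot f_n^\bot+G_n .
\]
The two summands of $A_n$ are projections, lying under $e_n^\bot$ and $e_n$
respectively. So $A_n\in\cP(V_1)$, whether or not $A_0$ and $P$ commute, and
$A_n\to A_0$ strongly.

We have $G_n\le A_n$ and $A_nG_n^\bot f_n=0$, that is,
\[
G_n^\bot f_n\le A_n^\bot\le G_n^\bot .
\]
Since $\cA(Z_2)$ commutes with $G_n$ and $[\cA(Z_2)f_n]=1$, both
$[\cA(Z_2)G_n^\bot f_n]$ and $[\cA(Z_2)G_n^\bot]$ are equal to $G_n^\bot$. By
monotonicity,
\[
[\cA(Z_2)A_n^\bot]=G_n^\bot .
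\]
Since $\cA(Z_1)$ commutes with $P$ and $[\cA(Z_1)e_n]=1$, we also have
\[
[\cA(Z_1)G_n]=P .
\]
Hence $P\in(\cA(Z_1)\cup\cA(Z_2)\cup\{A_n\})''$. This algebra is contained in
$\cA(V_1\cup Z_1\cup Z_2)$, on which $\pi$ is normal, and (\ref{recover})
follows.

\paragraph*{Step 3}
The projections in $\bigcup_{\rho<1}\cA(\rho V_1)$ are dense in $\cP(V_1)$.
Indeed, by Kaplansky's density theorem any $Q\in\cP(V_1)$ is a strong limit of
positive contractions $H_i$ from this union. If $\chi$ is the indicator function
of $(1/2,1]$, then $|\chi(t)-t|\le2(t-t^2)$ on $[0,1]$. As $H_i-H_i^2\to0$
strongly, we get $\chi(H_i)\to Q$ strongly. Fix a countable set $\cD$ of such
projections that is dense in $\cP(V_1)$, and a countable dense subset $\cD_\phi$
of $\cH_\phi$.

For $P\in\cD$, $\xi,\eta\in\cD_\phi$ and $k\ge1$, let $\cF(P,\xi,\eta,k)$ be the
set of those $A\in\cP(V_1)$ for which there is a $T\in\pi(\Aloc(S))'$ with
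\[
\|T\|\le1,\qquad [T,\pi(A)]=0,\qquad |\la\xi,[T,\pi(P)]\eta\ra|\ge1/k .
\]
This set is closed. For let $A_i\to A$, where the $A_i$ belong to it with
witnesses $T_i$. After passing to a subsequence, $T_i$ converges weakly to a
contraction $T\in\pi(\Aloc(S))'$. The self-adjoint operators $\pi(A_i)$ converge
strongly to $\pi(A)$, so $[T_i,\pi(A_i)]\to[T,\pi(A)]$ weakly, and $T$ is a
witness for $A$.

The set also has empty interior. By Step 2, every $A_0\in\cD$ is a limit of
projections $A_n$ satisfying (\ref{recover}), and such projections have no
witness.

Consequently the projections $A$ that lie in none of the countably many sets
$\cF(P,\xi,\eta,k)$ form a residual set. For such an $A$, any $T$ commuting with
$\pi(A)$ and $\pi(\Aloc(S))$ commutes with $\pi(P)$ for all $P\in\cD$, and hence
with $\pi(\cM(V_1))$.
\end{pf}

The second property concerns conditioning on a local event. Redhead
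\cite{Redhead} deduced from the Reeh--Schlieder theorem that such conditioning
can make a given distant event almost certain. We need a version that controls
all commuting observables at once.

\begin{T}\label{steer}
Let $O$ be a double cone, let $\Psi_0,\Psi_1\in\cH_\phi$ be unit vectors, and let
$\delta>0$. There is a norm continuous path $E_t$ $(0\le t\le1)$ of nonzero
projections in $\cA(O)$ such that, for $j=0,1$ and all $T\in\pi(\cA(O))'$,
\[
\left|\frac{\la E_j\Phi,T\Phi\ra}{\phi(E_j)}-\la\Psi_j,T\Psi_j\ra\right|
\le\delta\|T\| .
\]
\end{T}

\begin{pf}
Choose spacelike separated double cones $O_1,O_2\subset O$. By cyclicity there
are $X_j\in\cA(O_1)$ with $\|X_j\Phi\|=1$ and $\|X_j\Phi-\Psi_j\|\le\delta/4$.
Put $H_j=X_j^*X_j/\|X_j\|^2$ and $H_t=(1-t)H_0+tH_1$. For $T\in\pi(\cA(O))'$,
\begin{equation}\label{effect}
\frac{\la H_j\Phi,T\Phi\ra}{\phi(H_j)}=\la X_j\Phi,TX_j\Phi\ra ,
\end{equation}
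and this differs from $\la\Psi_j,T\Psi_j\ra$ by at most $\delta\|T\|/2$.

It remains to replace $H_t$ by a projection. Take isometries $v_n\in\cA(O_2)$
with mutually orthogonal ranges, and put $p_n=1-v_nv_n^*$. Then $p_n\neq0$,
$p_nv_n=0$, and $p_n\to1$ strongly. Define
\[
Y_{n,t}=\bigl(H_t^{1/2}+(1-H_t)^{1/2}v_n\bigr)p_n,\qquad
E_{n,t}=Y_{n,t}Y_{n,t}^* .
\]
Since $H_t$ commutes with $\cA(O_2)$, we have $Y_{n,t}^*Y_{n,t}=p_n$ and
$p_nY_{n,t}=H_t^{1/2}p_n$. So $E_{n,t}$ is a nonzero projection, norm continuous
in $t$, and $p_nE_{n,t}p_n=H_tp_n$. Consequently $\la
E_{n,t}p_n\Phi,Tp_n\Phi\ra=\la H_t\Phi,Tp_n\Phi\ra$ for $T\in\pi(\cA(O))'$, and
\[
|\la E_{n,t}\Phi,T\Phi\ra-\la H_t\Phi,T\Phi\ra|\le3\|p_n^\bot\Phi\|\,\|T\| .
\]
The case $T=1$ shows that $\phi(E_{n,j})\to\phi(H_j)>0$. In view of
(\ref{effect}), $E_t=E_{n,t}$ has the required properties when $n$ is large.
\end{pf}

\section{Common cause completability -- the relativistic case\label{sec:rel}}

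For a unit vector $n\in{\mathbb R}^s$ put $\ell_n(x)=x^0+n\cdot\vec x$. The sets
$\{\ell_n\le c\}$ and $\{-\ell_n\le c\}$ are the closed half-spaces bounded by
null hyperplanes. We call them {\em null half-spaces}.

\begin{D}
A region $V$ {\em covers} the double cone $V_1$ if every null half-space
containing $V$ contains $V_1$.
\end{D}

Two cases will matter.
\begin{itemize}
\item[(G1)] A double cone $V$ covers $V_1$ if and only if it contains $V_1$. In
suitable coordinates $\ov V=\{|x^0|+|\vec x|\le1\}=\bigcap_n\{|\ell_n|\le1\}$, so
$\ov V$ is an intersection of null half-spaces.
\item[(G2)] If $V_1,V_2$ are spacelike separated double cones, then a region in
their common past covers neither of them. For $p_1\notin\ov{I^-(p_2)}$, since
otherwise each point of $V_1$ would be timelike to the points of $V_2$ near
$p_2$. So $\ell_n(p_2)<\ell_n(p_1)$ for some $n$, and
$\{\ell_n\le\ell_n(p_2)\}$ contains $I^-(p_2)$ but not $V_1$. The same holds with
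the indices exchanged.
\end{itemize}

\begin{T}\label{main}
Let the net satisfy (i)--(iv), let $\phi$ be a Reeh--Schlieder state, let
$V_1,V_2$ be spacelike separated double cones, and let $0<\eps<1/3$. Then there
are correlated events $A\in\cA(V_1)$, $B\in\cA(V_2)$ with
\begin{equation}\label{strong}
\phi(B)<\eps,\qquad \phi(B|A)>1-\eps
\end{equation}
and with the following property. Let $V$ be any region that covers neither $V_1$
nor $V_2$, and let $(\fB,\psi,h)$ be any extension of $(\fA,\phi)$. Then every
partition $\{C_k\}$ that is localized in $V$ and commutes with $h(A)$ and $h(B)$
satisfies
\begin{equation}\label{tv}
\sum_k|\psi(C_k|A)-\psi(C_k)|\le\eps
\end{equation}
and does not screen off the correlation. In particular, no extension contains a
common cause of the correlation localized in a region in the common past of $V_1$
and $V_2$.
\end{T}

\begin{pf}
Step 1 shows that the hypothesis of Proposition \ref{rigid} is met, and that
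countably many sets suffice for all $V$. In Step 2 we choose $A$ and $B$. In Step
3 we pass to extensions.

\paragraph*{Step 1}
{\em For $i=1,2$ there is a countable family $\cS_i$ of open sets probing $V_i$
such that $V'$ contains a member of $\cS_i$ whenever the region $V$ does not cover
$V_i$.}

Take $i=1$, and choose inertial coordinates and a unit of length such that
$V_1=\{|x^0|+|\vec x|<1\}$. If $V$ does not cover $V_1$, then
$\sup_V(\pm\ell_n)<1$ for some $n$ and some sign. As $V$ is bounded, this remains
true for nearby $n$. So $V$ is contained in one of the countably many regions
\[
W=\{x:\ |x|<R,\ \pm\ell_n(x)<c\},
\]
where $|x|$ is the Euclidean norm, $R$ is a positive integer, $c\in(0,1)$ is
rational, and $n$ belongs to a fixed countable dense set of unit vectors. Let
$\cS_1$ consist of the sets $W'$. Since $V\subseteq W$ implies $W'\subseteq V'$,
we only have to show that $W'$ probes $V_1$. We treat the plus sign. For the
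minus sign one reflects the geometric construction by $x\mapsto-x$.

Given $\rho\in(0,1)$, choose $b,\lambda$ with $\max(\rho,c)<b<\lambda<1$. The
point $(0,\lambda n)$ lies in the open set $V_1\cap(\rho V_1)'\cap\{\ell_n>b\}$.
Let $O$ be a double cone whose closure lies in this set. The compact set $K=\ov
W\cup\ov{\rho V_1}$ lies in $\{\ell_n<b\}$. Choose a point $d$ with $\ell_n(d)=b$
and $\ell_{-n}(d)<\min_K\ell_{-n}$. Then $K$ is contained in the wedge
\[
\{x:\ |x^0-d^0|+n\cdot(\vec x-\vec d)<0\}\subset\{\ell_n<b\}.
\]
As $L\to\infty$, the quantity $|\vec y+Ln|-L$ decreases to $n\cdot\vec y$. So this
wedge is the increasing union of the double cones
\[
D_L=\{x:\ |x^0-d^0|+|\vec x-\vec d+Ln|<L\}.
\]
One of them, $D$, contains $K$, and $\ov D\cap\ov O=\emptyset$. By (F1) and (F3)
there is a region $Z$ spacelike to $D$ such that $\cA(Z)$ does not commute with
$\cA(O)$. Since $D$ is a neighbourhood of the compact set $K$, the closure $\ov Z$
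is spacelike to $K$. That is, $\ov Z\subset W'\cap(\rho V_1)'$. Hence $W'$ probes
$V_1$.

\paragraph*{Step 2}
{\em Let $\cS_1,\cS_2$ be any countable families of open sets probing $V_1,V_2$
respectively. Then there are $A\in\cP(V_1)$ and $B\in\cP(V_2)$ satisfying
(\ref{strong}) such that
\begin{equation}\label{key}
\left|\frac{\la A\Phi,T\Phi\ra}{\phi(A)}-\la\Phi,T\Phi\ra\right|\le\eps\|T\|
\end{equation}
whenever $T$ commutes with $\pi(A)$, $\pi(B)$, $\pi(\Aloc(S_1))$ and
$\pi(\Aloc(S_2))$ for some $S_1\in\cS_1$, $S_2\in\cS_2$.}

Put $\delta=\eps/2$. The algebra $\cM(V_2)$ contains infinitely many isometries
with mutually orthogonal ranges, so it contains an isometry $w$ with
$\phi(ww^*)<\delta$. The set
\[
\cU_2=\{B\in\cP(V_2):\ \phi(B)<\delta,\ \phi(w^*Bw)>1-\delta\}
\]
is open and contains $ww^*$. Let $\cU_1$ be the set of nonzero $A\in\cP(V_1)$
such that
\begin{equation}\label{U1}
\sup\left\{\left|\frac{\la A\Phi,T\Phi\ra}{\phi(A)}-\la w\Phi,Tw\Phi\ra\right|:\
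T\in\pi(\cM(V_1))',\ \|T\|\le1\right\}<\delta .
\end{equation}
It is open, because the vector $A\Phi/\phi(A)$ depends continuously on $A\neq0$.
It is nonempty by Proposition \ref{steer}, applied with $O=\frac12V_1$,
$\Psi_0=\Psi_1=w\Phi$ and $\delta/2$.

For each $i$, intersect the residual subsets of $\cP(V_i)$ that Proposition
\ref{rigid} provides for the members of $\cS_i$. The intersections are residual,
hence dense, so we can choose $A\in\cU_1$ and $B\in\cU_2$ in them. Taking
$T=\pi(B)$ in (\ref{U1}) gives $\phi(B|A)>\phi(w^*Bw)-\delta>1-\eps$. Thus
(\ref{strong}) holds, and $A,B$ are correlated.

Let $T$ be as in the claim. By Proposition \ref{rigid} it commutes with both
$\pi(\cM(V_1))$ and $\pi(\cM(V_2))$. The first fact makes (\ref{U1}) applicable.
The second gives
\[
\la w\Phi,Tw\Phi\ra=\la\Phi,T\,w^*w\Phi\ra=\la\Phi,T\Phi\ra .
\]
This proves (\ref{key}).

\paragraph*{Step 3}
Apply Step 2 to the families of Step 1, and let $V$, $(\fB,\psi,h)$ and $\{C_k\}$
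be as in the statement. Let $\kappa_k$ be the sign of $\psi(C_k|A)-\psi(C_k)$.
For a finite set $F$ of indices put $T=\Gamma(\sum_{k\in F}\kappa_kC_k)$, with
$\Gamma$ as in the proof of Proposition \ref{criterion}. Then $\|T\|\le1$, and by
(\ref{Gamma}) the operator $T$ commutes with $\pi(A)$, $\pi(B)$ and
$\pi(\Aloc(V'))$. Since $V'$ contains a member of each $\cS_i$, (\ref{key})
applies to $T$. By (\ref{Gamma}) it gives $\sum_{k\in
F}|\psi(C_k|A)-\psi(C_k)|\le\eps$. As $F$ is arbitrary, (\ref{tv}) follows.

Since $\sum_k\psi(C_k)\psi(B|C_k)=\phi(B)$, inequalities (\ref{strong}) and
(\ref{tv}) yield
\begin{equation}\label{gap}
\phi(B|A)-\sum_k\psi(C_k|A)\psi(B|C_k)\ \ge\ \phi(B|A)-\phi(B)-\eps\ >\
1-3\eps\ >\ 0 .
\end{equation}
But (\ref{screen}) says that $\psi(ABC_k)=\psi(AC_k)\psi(B|C_k)$. Summing this
over $k$ and dividing by $\phi(A)$ would make the left hand side of (\ref{gap})
zero. So $\{C_k\}$ does not screen off the correlation. The last assertion of the
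Proposition follows from (G2).
\end{pf}

\paragraph*{Remark}
In \cite{HRS} an extension is given by an embedding of ortholattices rather than
of algebras. Proposition \ref{main} holds for these extensions too. Let $\fB$ be a
von Neumann algebra with a state $\psi$, and let $h$ map the local projections to
projections of $\fB$, preserving the lattice operations, complements and
probabilities. Suppose that the $C_k$ commute with $h(A)$, $h(B)$ and $h(P)$ for
all projections $P\in\Aloc(V')$.

A bounded finitely additive Banach space valued measure on the projections of a
von Neumann algebra without type I$_2$ summand extends uniquely to a bounded
linear map \cite{BW}. The local algebras are properly infinite, so this applies
to $h$. The linear extensions preserve squares of self-adjoint elements with
finite spectrum. They are thus Jordan $*$-homomorphisms, and they combine to a
unital Jordan $*$-homomorphism $h\colon\fA\to\fB$. By St{\o}rmer's theorem
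\cite{Stormer} there is a central projection $z$ of $h(\fA)''$ such that
$zh(\cdot)$ is a homomorphism and $z^\bot h(\cdot)$ is an antihomomorphism.

The matrix units $s_is_j^*$ provide Pauli matrices $\sigma_1,\sigma_2,\sigma_3$
in $\Aloc(V')$ with $\sigma_1\sigma_2\sigma_3=i1$, and
$z-z^\bot=-ih(\sigma_1)h(\sigma_2)h(\sigma_3)$. So the $C_k$ commute with $z$.
Now replace $\fB$ by $z\fB z\oplus(z^\bot\fB z^\bot)^{\rm op}$. This turns $h$
into a $*$-homomorphism, and it changes neither the commutation relations nor the
probabilities used in Step 3.

\bigskip
The next result shows that the covering condition gives the exact threshold for
double cones. Part (b) refines the theorem of R\'edei and Summers \cite{RS02},
whose common cause lies under $AB$ and is taken from the algebra of a double cone
containing both $V_1$ and $V_2$. For a Reeh--Schlieder state, an arbitrarily
small neighbourhood of one of them is enough.

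\begin{T}\label{sharp}
Let $\phi$, $V_1$ and $V_2$ be as in Proposition \ref{main}, and consider
correlations between events $A\in\cA(V_1)$ and $B\in\cA(V_2)$.
\begin{itemize}
\item[(a)] For a double cone $V$ the following are equivalent: (1) $V$ contains
$V_1$ or $V_2$; (2) every such correlation has a common cause, possibly improper,
in $\cA(V)$; (3) every such correlation is screened off, in some extension, by a
partition localized in $V$.
\item[(b)] If $\ov{V_1}$ and $\ov{V_2}$ are spacelike separated and the region
$V$ contains one of these closures, then every such correlation has a proper
common cause in $\cA(V)$.
\end{itemize}
\end{T}

\begin{pf}
(a) For (1)$\Rightarrow$(2) take $C=A$ or $C=B$. The implication
(2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) follows from Proposition
\ref{main} and (G1).

(b) Suppose $\ov{V_1}\subset V$. Choose a double cone $O$ with $\ov O\subset
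V\cap V_1'\cap V_2'$; there is one just outside the rim of $V_1$. Correlated
events differ from $0$ and $1$, so $AB$, $AB^\bot$ and $A^\bot B$ have positive
probability by the Schlieder property. Put $\beta=\phi(B|A^\bot)$. Then
$0<\beta<\phi(B)<1$.

The operator $T=\pi(A(B-\beta))$ commutes with $\pi(\cA(O))$ and has the
eigenvalues $-\beta$ and $1-\beta$. Apply Proposition \ref{steer} to
corresponding unit eigenvectors, with $\delta<\min(\beta,1-\beta)$. The real
continuous function $t\mapsto\phi(E_tA(B-\beta))$ then changes sign. So there is
a nonzero projection $E\in\cA(O)$ with
\[
\phi(ABE)=\beta\,\phi(AE).
\]
Put $C=AE^\bot\in\cA(V)$. It commutes with $A$ and $B$, and $C^\bot=AE+A^\bot$.
Hence
\[
\phi(ABC^\bot)=\beta\,\phi(AC^\bot),\qquad \phi(BC^\bot)=\beta\,\phi(C^\bot).
\]
These equations give (\ref{screen}) for $C^\bot$. They also give
$\phi(B|C^\bot)=\beta<\phi(B)$, which forces $\phi(C)>0$ and
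$\phi(B|C)>\phi(B|C^\bot)$. Since $C\le A$, we have $\phi(A|C)=1>\phi(A|C^\bot)$,
and (\ref{screen}) holds for $C$. Finally, $\phi(AC^\bot)=\phi(AE)>0$ by the
Schlieder property, and $\phi(BC^\bot)>0$. So $C$ is proper.
\end{pf}

The nets of \cite{RS02,RS05} are indexed by bounded regions, as ours are. One
could nevertheless admit common causes from the von Neumann algebra $\cN$
generated by all $\cA(V)$ with $V$ in the common past, although these need not be
measurable in any bounded region. On that reading the answer depends on the
theory.

\begin{T}\label{unbounded}
Consider the vacuum state of the free scalar field of mass $m$ in
${\mathbb R}^{1+3}$, and double cones $V_1,V_2$ with spacelike separated
closures. If $m>0$, every correlation between events in $\cA(V_1)$ and $\cA(V_2)$
has a proper common cause in $\cN$. If $m=0$, some such correlation is not
screened off by any partition in $\cN$.
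\end{T}

\begin{pf}
For $m>0$ the local algebras in any light cone generate $\cB(\cH)$ \cite{SW}. The
common past contains a backward light cone, so $\cN=\cB(\cH)$ and Proposition
\ref{sharp}(b) applies.

For $m=0$ the support of the commutator function is exactly the surface of the
light cone. So algebras of timelike separated regions commute, while $\cA(O)$ and
$\cA(Z)$ do not commute if a point of $O$ is lightlike to a point of $Z$. Put
$S_1=I^+(p_2)$ and $S_2=I^+(p_1)$. Both are timelike to the common past, so $\cN$
commutes with $\Aloc(S_1)$ and $\Aloc(S_2)$.

We check that $S_1$ probes $V_1$; the case of $S_2$ and $V_2$ is symmetric. Let
$V_1=\{|x^0|+|\vec x|<1\}$, with lower tip $q_1$. Since $p_2\notin I^+(q_1)$,
there is an $n$ with $\ell_n(p_2)\le\ell_n(q_1)=-1$. Given $\rho\in(0,1)$, choose
$\lambda\in(\rho,1)$ and consider the light ray
\[
\gamma(t)=(t,-(\lambda+t)n)\qquad(t\ge0).
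\]
It starts in $V_1$ and stays in $(\rho V_1)'$. The Minkowski square of
$\gamma(t)-p_2$, taken positive for timelike vectors, is an affine function of
$t$ with slope $2\ell_n(\gamma(0)-p_2)\ge2(1-\lambda)>0$. So $\gamma(t)\in S_1$
for large $t$, and small neighbourhoods of $\gamma(0)$ and $\gamma(t)$ serve as
$O$ and $Z$ in Definition \ref{probe}.

Steps 2 and 3 of the proof of Proposition \ref{main} now apply, with
$\cS_i=\{S_i\}$, $\pi$ the identity and $T=\sum_{k\in F}\kappa_kC_k\in\cN$.
\end{pf}

\section{Reichenbach's Common Cause Principle and local common cause
completability\label{sec:principle}}

The completability theorems of \cite{HRS} offer a general defence of the Common
Cause Principle. Whenever a theory lacks a common cause, one may reply that the
theory has left some events out. Proposition \ref{main} shows that this reply is
not available in relativistic quantum field theory if causes are to be local
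events in the past of their effects. Commutation with spacelike separated
observables is a supplementary condition of just the algebraic kind that
\cite{HRS} called for. It is supplied by relativity, and it excludes every
completion. Taking the trivial extension, we see that the Common Cause Principle
in the sense of \cite{Redei97,RS02,RS05} fails in every net satisfying (i)--(iv),
already in the vacuum and for every pair of spacelike separated double cones.

The authors of \cite{HRS} raised the possibility that the axioms of AQFT might be
too weak to settle the matter. For common causes in bounded regions they do
settle it. For the algebra of the entire common past, Proposition \ref{unbounded}
shows that they do not settle it for vacuum correlations. The positive answer in
the massive case has little causal content, however, since that algebra then
contains every observable.

A further point of \cite{HRS} was that the usual derivations of Bell's inequality
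assume a single common cause for several correlations. Bell-type inequalities
were later derived from separate common causes, at the price of assumptions
relating those causes to the choice of measurements; see for example \cite{GPW}
and the discussion in \cite{book}. Proposition \ref{main} involves one
correlation, no choice of measurements and no Bell inequality. The candidate
cause is only assumed to be compatible with $A$, with $B$ and with what is
spacelike to it. Its compatibility with the other observables in $\cM(V_1)$ and
$\cM(V_2)$ is a conclusion, drawn in Proposition \ref{rigid}. The remaining part
of the argument is akin to the monogamy arguments of quantum information theory
\cite{BKP}. It combines Redhead's use of the Reeh--Schlieder theorem with a
property of local isometries that is familiar in AQFT (see e.g.\ \cite{CH}): they
can make a local event certain without changing the state on the commutant.

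\section{Open questions\label{sec:open}}

The events $A,B$ of Proposition \ref{main} are obtained by a category argument,
and the proof gives no lower bound on $\phi(A)$. It would be desirable to have
explicit examples, and to know how the largest covariance without a localized
common cause decays with the distance between $V_1$ and $V_2$. Nothing proved
here prevents particular classes of correlations, such as those between spectral
projections of single smeared fields, from having common causes in the common
past.

Commutation of the common cause with $A$ and $B$ is essential to our proof.
Hofer-Szab\'o and Vecserny\'es \cite{HV13} have proposed giving it up.
Proposition \ref{main} may be read as support for that proposal, but it does not
tell us whether noncommuting common causes exist in the common past for every net
satisfying (i)--(iv).

The assumption $s\ge2$ enters only through Landau's theorem. In two dimensional
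spacetime the argument applies whenever the probing property in Step 1 of the
proof of Proposition \ref{main} can be verified, and one may ask for which nets
this is so. Finally, some assumption on the state is needed, since a state that
is a product state across $\cA(V_1)$ and $\cA(V_2)$ has no correlations to
explain. We do not know whether such product states are the only locally normal
states in which all correlations between two double cones have common causes in
bounded parts of the common past.

\end{document}
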